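# Necessary and sufficient conditions for global attractivity in Lotka–Volterra systems with infinite delay and feedback controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the saturated equilibrium of an $n$-species Lotka–Volterra system with infinite delays and delayed feedback controls. It is globally attractive for all delay kernels, robustly under perturbations of small mean, if and only if three conditions hold: self-limitation dominates the cooperative terms, it dominates all delayed terms among the surviving species, and a Skorokhod problem without delays has only one solution. The equilibrium is then also stable, even when it lies on the boundary. In the Volterra–Lyapunov case, and whenever $n\le3$, the first two conditions are necessary and sufficient for global attractivity itself. For $n=4$ they are not sufficient.

## 1. Introduction

The delay kernels of a population model are rarely known with any precision. It is therefore natural to ask which coefficients make an equilibrium attract all positive solutions whatever the kernels are. We consider this question for the system

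$$
\begin{cases}
\displaystyle x_i'(t)=x_i(t)\Big(b_i-\mu_ix_i(t)-\sum_{j=1}^na_{ij}\int_0^\infty x_j(t-s)\,dK_{ij}(s)-c_i\int_0^\infty u_i(t-s)\,dG_i(s)\Big),\\[2mm]
u_i'(t)=-e_iu_i(t)+d_ix_i(t),\qquad i=1,\dots,n.
\end{cases}\tag{1.1}
$$

Here $x_i$ is a population density and $u_i$ is its control. The constants $\mu_i,c_i,d_i,e_i$ are positive, and $b_i,a_{ij}\in\mathbb R$. The *kernels* $K_{ij},G_i$ are arbitrary probability measures on $[0,\infty)$, with no moment condition. *Admissible* initial data $(\varphi,\psi)$ for $(x,u)$ are bounded, continuous and non-negative on $(-\infty,0]$, and positive at $0$.

Put $\gamma_i=c_id_i/e_i$, $\Gamma=\operatorname{diag}(\gamma_i)$, $N=\operatorname{diag}(\mu_i)$ and $A=[a_{ij}]$. Let $A^\pm=[a_{ij}^\pm]$ with $a^\pm=\max(\pm a,0)$, let $|A|=A^++A^-$, and set

$$M=N+A+\Gamma,\qquad \hat M=N-|A|-\Gamma,\qquad M_0^-=N-A^-.$$

Following Faria and Muroya [5], **we assume throughout that $M$ is a P-matrix**, that is, its principal minors are positive. There is then exactly one $x^*\ge0$ such that

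$$r:=Mx^*-b\ge0,\qquad x_i^*r_i=0\quad(1\le i\le n).$$

With $u_i^*=d_ix_i^*/e_i$, the point $(x^*,u^*)$ is the *saturated equilibrium*. We write $S=\{i:x_i^*>0\}$ for the set of surviving species.

The link between diagonal dominance and stability for all delays was studied, without controls, by Hofbauer and So [8], Faria and Oliveira [6] and Faria [4]. See also Hou [10] for permanence and extinction in competitive systems. For (1.1), the main result of [5, Theorem 3.2] is that $(x^*,u^*)$ is globally attractive if $\hat M$ is a (possibly singular) M-matrix, and is stable if in addition $x^*>0$. Theorems 4.1–4.3 of [5] relax some rows of $\hat M$ when $x^*$ is on the boundary, but they still require a dominance condition on the whole community. Two further criteria, [5, Theorem 4.4] and [13, Theorem 3.1], do not hold in the generality stated in the arXiv versions; see Remarks 4.2 and 5.2.

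Our aim is to find the exact conditions. Two of them are algebraic:

**(H1)** $M_0^-$ is an M-matrix.

**(H2)** The principal submatrix $\hat M_{SS}$ is an M-matrix (no condition if $S=\emptyset$).

Neither restricts the competition suffered or exerted by the vanishing species. A third condition, (H3) in Section 2, depends only on $M$ and $b$. Our main result, Theorem 4.1, says that (H1)–(H3) are necessary and sufficient for robust global attractivity for all kernels, and that they imply stability. Theorem 5.1 says that (H1) and (H2) alone characterize ordinary global attractivity for all kernels if $-M$ is Volterra–Lyapunov stable or if $n\le3$.

The method is to examine $\log x$ on long time scales, where the delays disappear and a Skorokhod problem [2, 3] remains. This idea is close to the relation between time averages of replicator equations and best-reply dynamics found in [9]. Without delays, the Volterra–Lyapunov case is classical [15], and a stochastic counterpart of our Theorem 3.1 was recently obtained in that case in [14].

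Section 2 rewrites (1.1) as a convolution equation and describes its scaling limits. Section 3 treats boundedness, extinction and attractivity. Necessity is proved in Section 4. Section 5 gives criteria for (H3), recovers Theorems 3.2 and 4.1–4.3 of [5], and presents a four-species counterexample.

## 2. A convolution formulation

Inequalities and logarithms of vectors are taken componentwise, and $|v|$ is the maximum norm. The letters $c,C$ denote positive constants. We call $-Q$ *Volterra–Lyapunov (VL) stable* if $DQ+Q^TD$ is positive definite for some positive diagonal $D$. We use the following standard facts [1].

**(P)** If $Q$ is a P-matrix, every real $y\ne0$ has an index with $y_i(Qy)_i>0$. Moreover, $Q^Tp>0$ for some $p>0$.

**(M)** For $B\ge0$, the matrix $N-B$ is an M-matrix if and only if the spectral radius of $N^{-1}B$ is at most $1$. An M-matrix plus a positive diagonal matrix is a non-singular M-matrix. If $Q$ is a non-singular M-matrix, then $Q^{-1}\ge0$ and $-Q$ is VL-stable. If $Q$ is an irreducible M-matrix, then $Q\eta\ge0$ and $Q^Tp\ge0$ for some $\eta,p>0$.

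For a bounded continuous $h$, let $(1.1)_h$ denote (1.1) with $b$ replaced by $b+h(t)$. Its admissible solutions are unique and positive, and can be continued as long as they remain bounded.

Put $y=x-x^*$ for $t\ge0$. Solving the equation for $u$ gives

$$(\log x)'=-r-\mathcal M*y+f,\qquad(\mathcal M*y)(t)=\int_{[0,t]}d\mathcal M(s)\,y(t-s).\tag{2.1}$$

Here $\mathcal M$ is a finite matrix measure of total mass $M$. Denoting Laplace transforms by a tilde, we have

$$\tilde{\mathcal M}(\lambda)=N+[a_{ij}\tilde K_{ij}(\lambda)]+\operatorname{diag}(\chi_i(\lambda)),\qquad\chi_i(\lambda)=\frac{c_id_i\tilde G_i(\lambda)}{\lambda+e_i}.$$

The forcing is $f=h+f^0$, where

$$
\begin{aligned}
f_i^0(t)=&-\sum_ja_{ij}\int_{(t,\infty)}(\varphi_j(t-s)-x_j^*)\,dK_{ij}(s)-c_i\int_{(t,\infty)}(\psi_i(t-s)-u_i^*)\,dG_i(s)\\
&-c_i(\psi_i(0)-u_i^*)\int_{[0,t]}e^{-e_i(t-s)}\,dG_i(s).
\end{aligned}
$$

Thus $f^0(t)\to0$ as $t\to\infty$, uniformly for uniformly bounded initial data.

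Stability will refer to any norm $\|\phi\|_g=\sup_{s\le0}|\phi(s)|/g(s)$, where $g$ is non-increasing, $g(0)=1$, and $g(-s)$ is integrable for all the kernels. This includes the norms of [5] and the supremum norm. For such $g$,

$$\sup|f^0|\le C\|(\varphi,\psi)-(x^*,u^*)\|_g.\tag{2.2}$$

By Fubini's theorem, for $0\le t_1\le t_2$,

$$\Big|\int_{t_1}^{t_2}(\mathcal M*y-My)\,dt\Big|\le\omega(t_2-t_1)\sup_{[0,t_2]}|y|,\tag{2.3}$$

where $\omega(t)=2\sum_{i,j}\int\min(s,t)\,d|\mathcal M_{ij}|(s)=o(t)$ as $t\to\infty$.

**Definition 2.1.** A *fluid path* is a pair $\xi,w:[0,1]\to\mathbb R^n_+$, with $\xi$ bounded and measurable and $w$ Lipschitz, such that almost everywhere

$$w'=M\xi-b,\qquad\xi_iw_i=0\quad(1\le i\le n).$$

These are the Lipschitz solutions of the Skorokhod problem with reflection matrix $M$ and drift $-b$. Our third condition is:

**(H3)** The only fluid path with $w(0)=0$ is $\xi=x^*$, $w(\tau)=\tau r$.

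**Lemma 2.1.** *Let $T_k\to\infty$, and let $x^k$ be positive solutions of (2.1) on $[0,T_k]$ with forcings $f^k$. Suppose that $x^k$, $f^k$ and $T_k^{-1}\log x^k(0)$ are uniformly bounded, and that $\int_0^{T_k}|f^k|=o(T_k)$. Then, along a subsequence, $x^k(T_k\,\cdot)\to\xi$ weak-star in $L^\infty(0,1)$ and $-T_k^{-1}\log x^k(T_k\,\cdot)\to w$ uniformly, where $(\xi,w)$ is a fluid path.*

*Proof.* The derivatives $(\log x^k)'$ are uniformly bounded, so both limits exist along a subsequence. They are non-negative because $0<x^k\le C$. Integrating (2.1) and using (2.3) gives $w(\tau)-w(0)=\int_0^\tau(M\xi-b)$. Finally, $x_i^k(T_k\tau)\to0$ wherever $w_i(\tau)>0$, so $\xi_iw_i=0$ a.e. ∎

## 3. Extinction and global attractivity of the saturated equilibrium

**Definition 3.1.** The equilibrium $(x^*,u^*)$ is *globally attractive* if all admissible solutions of (1.1) converge to it. It is *globally asymptotically stable* (GAS) if it is also stable. It is *robustly attractive* if it is globally attractive and has the following property. For any admissible initial data, any $T_k\to\infty$, and any uniformly bounded continuous $h^k$ with $\int_0^{T_k}|h^k|=o(T_k)$, the solutions $x^k$ of $(1.1)_{h^k}$ exist on $[0,T_k]$ and satisfy

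$$\int_0^{T_k}|x^k-x^*|\,dt=o(T_k).\tag{3.1}$$

In words, bounded disturbances of small mean produce deviations of small mean.

We begin with boundedness. For non-singular $M_0^-$, see [5, Theorem 3.3]. In the singular case the bound must come from the controls.

**Lemma 3.1.** *Assume (H1) and fix the kernels. Solutions of $(1.1)_h$ with uniformly bounded $\varphi,\psi,h$ are defined and uniformly bounded on $[0,\infty)$.*

*Proof.* Write $Kz(t)=\int z(t-s)\,dK(s)$, and call $(j,l)$ an edge if $a_{jl}^->0$. A bound on $x_j$ gives a bound on $u_j$. By induction over the strongly connected components of this graph, it suffices to bound the species of one component $J$ on the maximal interval of existence, given that for some constant $\beta>0$

$$x_j'/x_j\le\beta-\mu_jx_j+\sum_{l\in J}a_{jl}^-K_{jl}x_l-c_jG_ju_j,\qquad j\in J.$$

By (M), we may rescale the variables so that $\mu_j\ge\sum_{l\in J}a_{jl}^-$. The running maximum of $|x_J|$ then grows at most like $e^{\beta t}$.

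Suppose that $|x_J|$ first reaches a large level $R$ at time $t_0$, with $x_i(t_0)=R$. Then $t_0\ge\beta^{-1}\log R-C$. All constants below are independent of $R$ and of the solution. The functions $z_j=R-x_j$, $j\in J$, are non-negative on $(-\infty,t_0]$, and on $[0,t_0]$

$$x_j'/x_j\le\beta+\mu_jz_j-\sum_{l\in J}a_{jl}^-K_{jl}z_l-c_jG_ju_j.\tag{3.2}$$

Since $x_i'(t_0)\ge0$, we have $c_iG_iu_i(t_0)\le\beta$. Fix $\sigma$ with $G_j([0,\sigma])>0$ for all $j$. From $u_i(t)\ge d_i\int_0^te^{-e_i(t-s)}x_i(s)\,ds$ we obtain

$$\int_{t_0-L}^{t_0-\sigma}x_i\,dt\le Ce^{e_iL},\qquad\sigma<L\le t_0.\tag{3.3}$$

We show that this is impossible for large $R$.

*Case 1: the kernel of some edge in $J$ is not the Dirac mass $\delta_0$.* For each edge in $J$, fix a compact interval $I_{jl}\subset[0,\infty)$ with $K_{jl}(I_{jl})>0$. For the exceptional edge, choose it so that $0\notin I_{jl}$.

Let $(j,l)$ be an edge in $J$, and suppose that $z_j(t)\le H\le R/2$ for some $t\in[1,t_0]$. Let $t'$ maximize $e^sx_j(s)$ on $[t-1,t]$. Since $R/e<R/2$, we have $t'>t-1$. Hence $x_j'(t')/x_j(t')\ge-1$, and also $z_j(t')\le H$. By (3.2), there is $s\in I_{jl}$ with

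$$z_l(t'-s)\le\frac{1+\beta+\mu_jH}{a_{jl}^-K_{jl}(I_{jl})}.$$

Start from $z_i(t_0)=0$, and repeat this step along a closed walk that uses the exceptional edge sufficiently many times. We obtain constants $L_1,H_1$ and a time $t_1\in[t_0-L_1,t_0-\sigma]$ with $z_i(t_1)\le H_1$.

Inequality (3.2) also gives $-(\log(\beta+\mu_iz_i))'\le\mu_ix_i$. Therefore either $x_i\ge R/2$ throughout $[t_1-1,t_1]$, or

$$\mu_i\int_{t_1-1}^{t_1}x_i\,dt\ge\log\frac{\beta+\mu_iR/2}{\beta+\mu_iH_1}.$$

Both alternatives contradict (3.3) for large $R$.

*Case 2: every edge in $J$, if there is any, has kernel $\delta_0$.* Now $|x_J|'\le\beta|x_J|$ a.e., so $|x_J|\ge cR$ on $I=[t_0-\sigma-1,t_0-\sigma]$. Take $p>0$ with $p^T(M_0^-)_{JJ}\ge0$, and put $W=\sum_{j\in J}p_jx_j$. The row and column inequalities together give

$$W'\le\beta W-\tfrac12\sum_{j,l\in J}p_ja_{jl}^-(x_j-x_l)^2.$$

Thus $\int_I(x_j-x_l)^2\le CR$ for every edge in $J$, and hence for all $j,l\in J$. It follows that $\int_Ix_i\ge cR-C\sqrt R$, again contradicting (3.3). ∎

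We can already determine the extinction rates. Condition (H2) is not needed here, so the surviving species may oscillate.

**Theorem 3.1.** *Assume (H1) and (H3). For all kernels, every admissible solution of (1.1) satisfies*

$$\lim_{t\to\infty}\frac1t\int_0^tx(s)\,ds=x^*,\qquad\lim_{t\to\infty}\frac{\log x_i(t)}t=b_i-(Mx^*)_i.$$

*Proof.* By Lemma 3.1, Lemma 2.1 applies along any sequence $T_k\to\infty$. Every limit has $w(0)=0$, so it is the path in (H3). ∎

For given kernels, consider the following condition on the surviving species. It is a positivity condition of the kind that is classical for Volterra equations [7].

**(F)** There are $\theta>0$ and $D=\operatorname{diag}(p_i)_{i\in S}$, with $p_i>0$, such that $\operatorname{Re}\big(\bar\zeta^TD\tilde{\mathcal M}_{SS}(\lambda)\zeta\big)\ge\theta|\zeta|^2$ for all $\zeta\in\mathbb C^S$ and $\operatorname{Re}\lambda\ge0$.

The next lemma allows species with $x_i^*=r_i=0$, for which linearization is inconclusive.

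**Lemma 3.2.** *Assume (F). For every $\varepsilon>0$ there is $\delta>0$ such that every positive solution of (2.1) with $|y(0)|\le\delta$ and $\sup|f|\le\delta$ satisfies $|y(t)|<\varepsilon$ for all $t\ge0$.*

*Proof.* Otherwise there are $\varepsilon_k\to0$ and solutions with $|y^k(0)|\le\varepsilon_k^2$ and $\sup|f^k|\le\varepsilon_k^2$, such that $|y^k|$ first reaches $\varepsilon_k$ at some time $t_k$. We work on $[0,t_k]$, with $k$ large.

If $r_i>0$, then $x_i^k$ decreases, so $x_i^k\le\varepsilon_k^2$. Let $Z=\{i:x_i^*=r_i=0\}$ and $m_k=\max_{[0,t_k]}|x_Z^k|$, with $m_k=0$ if $Z=\emptyset$. With $X=\operatorname{diag}(x_i^*)_{i\in S}$, we have

$$(y_S^k)'+X\mathcal M_{SS}*y_S^k=O(m_k+\varepsilon_k^2).$$

By (F), the matrix $\lambda X^{-1}+\tilde{\mathcal M}_{SS}(\lambda)$ is invertible for $\operatorname{Re}\lambda\ge0$. The Paley–Wiener theorem [7, Theorem 3.3.5] states that, for a finite matrix measure $\nu$, the fundamental solution of $z'+\nu*z=0$ is integrable if $\det(\lambda I+\tilde\nu(\lambda))\neq0$ on this half-plane. It is then also bounded, since its derivative is integrable. Variation of constants gives $|y_S^k|\le C(m_k+\varepsilon_k^2)$. Consequently $m_k\ge c\varepsilon_k$, and in particular $Z\ne\emptyset$.

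Let $m_k$ be attained at $s_k$. For $i\in Z$ we have $x_i^k(0)\le\varepsilon_k^2$ and $|(\log x_i^k)'|\le C\varepsilon_k$. Hence $\varepsilon_ks_k\to\infty$. Set

$$\eta^k(\tau)=\varepsilon_k^{-1}y^k(s_k+\tau/\varepsilon_k),\qquad-\varepsilon_ks_k\le\tau\le0.$$

Along a subsequence, $\eta^k$ converges weak-star on bounded intervals to a function $\eta$ on $(-\infty,0]$ with $|\eta|\le1$. The components in $Z$ converge locally uniformly, and $\eta_Z(0)\ne0$. By (2.1) and (2.3),

$$\log\frac{x_i^k(s_k+\tau/\varepsilon_k)}{x_i^k(s_k)}\longrightarrow\int_\tau^0(M\eta)_i,\qquad i\in S\cup Z.$$

For $i\in S$ the left side tends to zero, so $(M\eta)_S=0$. Let $I=\{i\in Z:\eta_i(0)>0\}$. Then $\eta$ vanishes outside $S\cup I$, while $\eta_I>0$ and

$$(\log\eta_I)'=-Q\eta_I,\qquad Q=M_{II}-M_{IS}M_{SS}^{-1}M_{SI}.$$

The principal minors of $Q$ are quotients of principal minors of $M$, so $Q$ is a P-matrix. Choose $q>0$ with $Q^Tq>0$. The function $U=q^T\log\eta_I$ satisfies $U\le0$ and $U'\le-c|\eta_I|$. Thus $U(\tau)\ge U(0)$ for $\tau\le0$, which keeps $|\eta_I|$ bounded away from zero. But then $U(\tau)\to+\infty$ as $\tau\to-\infty$, a contradiction. ∎

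**Theorem 3.2.** *Assume (H1) and (H3), and let the kernels satisfy (F). Then $(x^*,u^*)$ is GAS and robustly attractive.*

*Proof.* Stability follows from Lemma 3.2, (2.2) and the equation for $u$.

Let $x^k$ be as in Definition 3.1. These solutions are uniformly bounded by Lemma 3.1. Lemma 2.1 and (H3) give $\int_0^{T_k}x_i^k=o(T_k)$ for $i\notin S$. Along $x^k$, Volterra's function

$$V=\sum_{i\in S}p_i\big(x_i-x_i^*-x_i^*\log(x_i/x_i^*)\big)\ge0$$

has derivative $\sum_{i\in S}p_iy_i^k(\log x_i^k)'$. Hence

$$\int_0^{T_k}(y_S^k)^TD\,(\mathcal M_{SS}*y_S^k)\,dt\le V(0)+o(T_k).$$

Extend $y_S^k$ by zero outside $[0,T_k]$. By Plancherel's theorem and (F), the left side is at least $c\int_0^{T_k}|y_S^k|^2$. This proves (3.1).

Now take $h=0$. The function $y$ is Lipschitz and the mean of $|y|$ tends to zero. So for any $L,\delta>0$ there are arbitrarily large $t_0$ such that $|y|\le\delta$ on $[t_0-L,t_0]$. The translate $x(t_0+\cdot)$ solves (2.1) with a forcing bounded by

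$$\sup_{t\ge t_0}|f^0(t)|+C\delta+C\sum_{i,j}|\mathcal M_{ij}|((L,\infty)).$$

This bound can be made arbitrarily small. Lemma 3.2 gives $x(t)\to x^*$, and then $u(t)\to u^*$. ∎

To verify (F), put $\kappa_i=-\inf_{\operatorname{Re}\lambda\ge0}\operatorname{Re}\chi_i(\lambda)$. On this half-plane $\chi_i$ is continuous and vanishes at infinity. Moreover, $\chi_i(0)=\gamma_i$ and $|\chi_i(\lambda)|<\gamma_i$ for $\lambda\ne0$. Therefore

$$0\le\kappa_i<\gamma_i,\qquad\text{and }\kappa_i=0\text{ if }G_i=\delta_0.$$

**Corollary 3.1.** *Condition (F) holds if $Q=(N-|A|-\operatorname{diag}(\kappa_i))_{SS}$ is a non-singular M-matrix. In particular, (H2) implies (F) for all kernels.*

*Proof.* By (M), choose $D$ with $DQ+Q^TD$ positive definite. With $v_i=|\zeta_i|$, the left side in (F) is at least $v^TDQv$. Under (H2), the matrix $Q$ is the M-matrix $\hat M_{SS}$ plus a positive diagonal matrix. ∎

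## 4. Necessity of the conditions

Call the kernels *regular* if they all have densities and the density of each $G_i$ is continuous and positive at $0$. Such kernels satisfy the standing assumptions of [5].

**Lemma 4.1.** *If (H1) fails, then (1.1) has an unbounded admissible solution for some regular kernels.*

*Proof.* There is an irreducible block $B=(N^{-1}A^-)_{JJ}$ with $B\eta=\rho\eta$, where $\rho>1$ and $\eta>0$. Fix $\theta\in(1/\rho,1)$. We shall choose $L$ large, then $\varepsilon$ small, and then $R$ large. The constants $c,C,C_1$ are independent of these parameters, and $C_L$ depends only on $L$.

Let $K_{ij}$ have density $Le^{-Ls}$ if $i,j\in J$ and $a_{ij}<0$. Let all other $K_{ij}$ be uniform on $[1,2]$. Let $G_i$ have density $\varepsilon$ on $[0,1]$ and $1-\varepsilon$ on $(1,2]$. Take $\varphi_J(s)=\rho Re^{L(\rho-1)s}\eta$, and let all other initial components equal $1$. We may assume that the solution is global.

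The function $v(t)=\int_0^\infty Le^{-Ls}x_J(t-s)\,ds$ satisfies $v'=L(x_J-v)$ and $v(0)=R\eta$. Also, $x_J=Bv$ for $t\le0$. We claim that for all $t$

$$\theta Bv<x_J<2Bv.\tag{4.1}$$

This gives $v(t)\ge Re^{L(\theta\rho-1)t}\eta$ for $t\ge0$, which proves the lemma.

Suppose that (4.1) first fails at $T>0$. By comparison,

$$e^{L(t-s)(\theta B-I)}v(s)\le v(t)\le e^{2L(t-s)B}v(s),\qquad s\le t\le T.$$

Put $\underline v(t)=\min_jv_j(t)$, $\bar v(t)=\sup_{s\le t}|v(s)|$ and $\bar x(t)=\sup_{s\le t}|x(s)|$. By the Perron–Frobenius theorem, every entry of $e^{\tau(\theta B-I)}$ tends to infinity with $\tau$. Hence on $[0,T]$

$$\underline v(t)\ge cR,\qquad\bar v(t-1)\le\alpha_L\underline v(t),\qquad\bar v(t)\le C_L\underline v(t),$$

where $\alpha_L\to0$ as $L\to\infty$.

For $i\notin J$, all cooperative terms are delayed by at least $1$. Logistic comparison gives $x_i(t)\le C(1+\bar x(t-1))$. Thus $\bar x(t)\le C_1(1+\bar v(t)+\bar x(t-1))$ on $[0,T]$, while $\bar x\le C_1(1+\bar v)$ on $(-\infty,0]$. For large $L$ and $R$, induction over unit intervals yields $\bar x\le2C_1(1+\bar v)$ up to time $T$. It follows that $|u|\le C(1+\bar v)$.

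Consequently, for $i\in J$ and $0<t\le T$,

$$\Big|\Big(\log\frac{x_i}{(Bv)_i}\Big)'-\mu_i\big((Bv)_i-x_i\big)\Big|\le C_L+C(\alpha_L+\varepsilon C_L)\underline v.$$

For an index at which (4.1) fails, $\mu_i|(Bv)_i-x_i|\ge c\underline v$ at time $T$. With the parameters chosen in the stated order, this exceeds the right side. So $x_i/(Bv)_i$ is moving strictly towards $1$ at $T$, which contradicts the definition of $T$. ∎

The next proof starts from the familiar device of choosing long delays according to the signs of the coefficients; compare [6, 8].

**Lemma 4.2.** *If (H2) fails, then $(x^*,u^*)$ is not globally attractive for some regular kernels.*

*Proof.* Let $k_l(s)=s^{l-1}e^{-s}/(l-1)!$, so that $\tilde k_l(\lambda)=(1+\lambda)^{-l}$. Give $K_{ij}$ the density $k_m$ if $a_{ij}\ge0$, and $k_{2m}$ otherwise. Give $G_i$ the density $(1-1/m)k_m+k_1/m$. Put

$$\Delta_m(\lambda)=\det\big(\lambda X^{-1}+\tilde{\mathcal M}_{SS}(\lambda)\big),\qquad X=\operatorname{diag}(x_i^*)_{i\in S}.$$

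As $m\to\infty$, locally uniformly for $\operatorname{Re}z>0$,

$$\Delta_m(z/m)\to\Delta(z):=\det\big(N+e^{-z}(A^++\Gamma)-e^{-2z}A^-\big)_{SS}.$$

The spectral radius of $\big(N^{-1}(e^{-s}(A^++\Gamma)+e^{-2s}A^-)\big)_{SS}$ exceeds $1$ at $s=0$ and tends to $0$ as $s\to\infty$. It equals $1$ at some $s>0$, and then $\Delta(s+\pi\sqrt{-1})=0$. Since $\Delta\not\equiv0$, Hurwitz's theorem gives $m$ and $\lambda$ with $\Delta_m(\lambda)=0$ and $\operatorname{Re}\lambda>0$.

Adjoin to $(x,u)$ the variables $\int_0^\infty k_l(s)x_j(t-s)\,ds$ and $\int_0^\infty k_l(s)u_j(t-s)\,ds$, for $1\le l\le2m$. This turns (1.1) into a polynomial ODE, whose Jacobian at the corresponding equilibrium has the eigenvalue $\lambda$. By the centre-stable manifold theorem, every orbit converging to this equilibrium eventually lies in a fixed $C^1$ manifold of positive codimension. The time maps of the ODE are local diffeomorphisms, so the initial points of such orbits form a null set.

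The linear map from histories to initial points of the ODE is onto, because $\delta_0,k_1,\dots,k_{2m}$ are linearly independent. The image of the admissible histories therefore has non-empty interior. Hence some admissible solution does not converge to $(x^*,u^*)$. ∎

**Lemma 4.3.** *If (H3) fails, there are no kernels for which $(x^*,u^*)$ is robustly attractive.*

*Proof.* Let $(\xi,w)$ be a fluid path with $w(0)=0$ and $\int_0^1|\xi-x^*|>0$. Make the following choices in order:

1. smooth, positive, uniformly bounded $\xi^k$ with $\xi^k_i(0)=1$ and $\xi^k\to\xi$ in $L^1$;
2. $T_k\to\infty$ with $\sup|(\log\xi^k)'|=o(T_k)$;
3. smooth, uniformly Lipschitz $w^k$ with $w^k(0)=0$ and $T_k\|(w^k)'-w'\|_{L^1}\to0$.

Define $x_i^k(T_k\tau)=\xi_i^k(\tau)e^{-T_kw_i^k(\tau)}$. These functions are uniformly bounded. Since $\xi_iw_i=0$, we have, in $L^1(0,1)$,

$$x^k(T_k\,\cdot)\to\xi,\qquad(\log x^k)'(T_k\,\cdot)\to b-M\xi.$$

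Continuity of translations in $L^1$ also gives $(\mathcal M*y^k)(T_k\,\cdot)\to M(\xi-x^*)$.

Take all initial components equal to $1$, and determine $u^k$ from the second equation of (1.1). Let $h^k$ be the residual in the first equation, so that $(x^k,u^k)$ solves $(1.1)_{h^k}$ on $[0,T_k]$. The functions $h^k$ are continuous and uniformly bounded. By (2.1), $\int_0^{T_k}|h^k|=o(T_k)$. However, (3.1) fails. ∎

Theorem 3.2, Corollary 3.1 and Lemmas 4.1–4.3 together prove our main result.

**Theorem 4.1.** *The saturated equilibrium of (1.1) is robustly attractive for all kernels if and only if (H1), (H2) and (H3) hold. In that case it is GAS for all kernels. Moreover, (H1) and (H2) are already necessary for global attractivity for all regular kernels.*

**Remark 4.1.** Apart from providing $x^*$, the P-matrix assumption was used only at the end of Lemma 3.2. If $r_i>0$ for all $i\notin S$, Theorem 4.1 therefore holds for an arbitrary matrix $M$ and any such saturated equilibrium.

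**Remark 4.2.** Theorem 3.1 of [13] asserts in particular that $(x^*,u^*)$ is globally attractive whenever $N-|A|$ is a non-singular M-matrix and the kernels have finite first moments. Lemma 4.2 shows that this fails for delayed controls. An explicit example is

$$x'=x\Big(28-x-27\int_0^\infty e^{-s}u(t-s)\,ds\Big),\qquad u'=x-u.$$

The characteristic equation at $(1,1)$ is $(\lambda+1)^3=-27$, which has roots with real part $1/2$. The ODE argument of Lemma 4.2 then applies. For undelayed controls the assertion is true, by Theorem 3.2, Corollary 3.1 and Proposition 5.1(d) below.

## 5. Volterra–Lyapunov systems and systems with few species

Let $\mathcal E=\{\xi\ge0:\xi_i(b-M\xi)_i=0\text{ for all }i\}$ be the finite set of equilibrium densities. Along a fluid path, $w_i'=0$ a.e. on $\{w_i=0\}$. Hence $\xi(\tau)\in\mathcal E$ for almost every $\tau$.

Criterion (a) below is a linear programming condition in the spirit of Jansen's permanence theorem [11].

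**Proposition 5.1.** *Each of the following conditions implies (H3).*

*(a) There are $q_i>0$, $i\in S$, such that $\sum_{i\in S}q_i(b-M\xi)_i\ge0$ for all $\xi\in\mathcal E\setminus\{0\}$.*

*(b) $-M$ is VL-stable.*

*(c) Either $|S|\le1$, or $n=3$ and $|S|=2$.*

*(d) $N-[\alpha_{ij}]$ is an M-matrix. Here $\alpha_{ij}=a_{ij}^-$ if $i\notin S$ and either $j\notin S$ or $b_i+\sum_la_{il}^-x_l^*\le0$. In all other cases $\alpha_{ij}=|a_{ij}|$.*

*Proof.* For $\xi\in\mathcal E$ and $y=\xi-x^*$,

$$y_i(My)_i=x_i^*(b-M\xi)_i-r_i\xi_i\le x_i^*(b-M\xi)_i.\tag{5.1}$$

By (P), it follows that

$$\text{every }\xi\in\mathcal E\setminus\{x^*\}\text{ has }(b-M\xi)_i>0\text{ for some }i\in S.\tag{5.2}$$

This settles the case $S=\emptyset$. Assume $S\neq\emptyset$, and let $(\xi,w)$ be a fluid path with $w(0)=0$.

(a) By (5.2), the set $I=\{i:b_i>0\}$ is non-empty. Consider a component of $\{\tau:w_I(\tau)>0\}$. Almost everywhere on it, $\xi_i(M\xi)_i=b_i\xi_i\le0$ for all $i$, so $\xi=0$. Thus $w_I$ decreases there. This is impossible, because some coordinate of $w_I$ vanishes at the left endpoint.

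So at every time some $w_i$ with $i\in I$ vanishes, and consequently $\xi\ne0$ a.e. The function $\sum_{i\in S}q_iw_i$ is therefore non-increasing. Hence $w_S\equiv0$, and (5.2) gives $\xi=x^*$ a.e.

(b) If $DM+M^TD$ is positive definite, (5.1) gives (a) with $q_i=D_{ii}x_i^*$.

(c) If $|S|=1$, then (a) follows from (5.2). Let $n=3$ and $S=\{1,2\}$. If $\xi\in\mathcal E$ has $\xi_S\ne0$, one coordinate of $(b-M\xi)_S$ is zero, and the other is non-negative by (5.2). At most one non-zero $\xi\in\mathcal E$ has $\xi_S=0$, and (5.2) allows us to choose $q$ for that point.

(d) Put $Y(\tau)=\int_0^\tau(\xi-x^*)$ and $m_i=\max|Y_i|$. Then $w=\tau r+MY$ and $Y+\tau x^*\ge0$. We claim that

$$(\mu_i+\gamma_i)m_i\le\sum_j\alpha_{ij}m_j.$$

Assume $m_i>0$. If $Y_i(\tau)=-m_i$ for some $\tau$, then $i\in S$, and the claim follows from $w_i(\tau)\ge0$. Otherwise let $\tau$ be the first time at which $Y_i=m_i$. Since $Y_i$ is non-increasing where $w_i>0$, we have $w_i(\tau)=0$. Thus

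$$(\mu_i+\gamma_i)m_i=-\tau r_i-\sum_ja_{ij}Y_j(\tau)\le\sum_{j\in S}|a_{ij}|m_j+\sum_{j\notin S}a_{ij}^-m_j.$$

For $i\notin S$, the middle expression also equals $\tau b_i-\sum_ja_{ij}(Y_j+\tau x_j^*)$, which is at most $\tau(b_i+\sum_ja_{ij}^-x_j^*)+\sum_ja_{ij}^-m_j$. This proves the claim. Since $N+\Gamma-[\alpha_{ij}]$ has a non-negative inverse, $m=0$. ∎

**Theorem 5.1.** *Suppose that $-M$ is VL-stable, or $n\le3$, or $|S|\le1$, or $x^*>0$. Then the following are equivalent:*

*(i) $(x^*,u^*)$ is globally attractive for all regular kernels;*

*(ii) $(x^*,u^*)$ is GAS for all kernels;*

*(iii) $M_0^-$ and $\hat M_{SS}$ are M-matrices.*

*Proof.* By Theorem 4.1, it suffices to derive (H3) from (iii). If $x^*>0$, Corollary 3.1 and (F) at $\lambda=0$ show that $-M$ is VL-stable. All cases are now covered by Proposition 5.1(b) and (c). ∎

**Remark 5.1.** The hypotheses of each of Theorems 3.2, 4.1, 4.2 and 4.3 of [5] imply (H1), (H2) and condition (d). These theorems thus follow from Theorem 4.1, which adds stability on the boundary and removes the assumption [5, (1.3)] on $G_i$.

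The improvement is already visible for $n=2$. If $b_1,b_2>0$ and $S=\{1\}$, then $a_{21}>0$, and the exact condition is

$$\mu_1\ge|a_{11}|+\gamma_1,\qquad\mu_2\ge a_{22}^-.$$

The third inequality in [5, (5.7)], which bounds $|a_{12}|a_{21}$, is superfluous.

The bound $n\le3$ in Theorem 5.1 is optimal. In the following example, a May–Leonard cycle [12] keeps out a species that is present at the saturated equilibrium. A related mechanism for replicator equations is due to Viossat [16].

**Example 5.1.** Take $a_{ii}=0$, $\gamma_i=1/200$ and

$$M=\begin{pmatrix}1&0&2&10\\18&1&0&7\\0&2&1&5\\7&10&14&71\end{pmatrix},\qquad b=\begin{pmatrix}19\\19\\19\\192\end{pmatrix}.$$

All principal minors of order two equal $1$. Those of order three are $73,1731,1,127$, and $\det M=3$. So $M$ is a P-matrix. We have $x^*=(0,5,0,2)$ and $r=(1,0,1,0)$. Condition (H1) holds because $A\ge0$, and (H2) holds because $0.99\cdot70.99>70$. We show that *for every choice of kernels, some admissible solution has $\liminf_{t\to\infty}x_4(t)=0$.*

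Define

$$\ell_1=3w_4-11w_1-10w_3,\qquad\ell_2=2w_1+w_2+3w_3,\qquad\ell_3=\min(w_1,w_2,w_3),$$

and $\Phi(w)=\min(\ell_1,\ell_2)-10\ell_3$. Along a fluid path, $\Phi(w)>0$ implies $w_4>0$ and $(w_1,w_2,w_3)\ne0$. No point of $\mathcal E$ is supported on exactly two of the first three species. So the only possibilities, almost everywhere, are these:

| $\xi$ | $w'$ | $\ell_1'$ | $\ell_2'$ | $\ell_3'$ |
|---|---|---|---|---|
| $(19,0,0,0)$ | $(0,323,-19,-59)$ | $13$ | $266$ | $0$ |
| $(0,19,0,0)$ | $(-19,0,19,-2)$ | $13$ | $19$ | $0$ |
| $(0,0,19,0)$ | $(19,-19,0,74)$ | $13$ | $19$ | $0$ |
| $0$ | $-b$ | $-177$ | $-114$ | $-19$ |

Thus $\Phi(w)'\ge13$ a.e. where $\Phi(w)>0$. In particular, $\Phi(w(0))=1$ implies $\Phi(w(1))\ge14$.

Fix the kernels, and consider the solutions whose initial data are bounded by $1$. They are uniformly bounded, so $W=-\log x$ satisfies $W_i\ge-C$ and $|W'|\le\Lambda$ for some $\Lambda\ge1$. There is $R_0>0$ such that, for these solutions and all $t\ge0$,

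$$R:=\Phi(W(t))\ge R_0,\quad|W(t)|\le\Lambda R\qquad\Longrightarrow\qquad\Phi(W(t+R))\ge2R.$$

Otherwise Lemma 2.1, applied to translates of solutions, would give a fluid path with $\Phi(w(0))=1$ and $\Phi(w(1))\le2$.

Since $|W(t+R)|\le2\Lambda R$, the implication can be iterated. Starting from $W(0)=(0,R_0,0,R_0)$, we obtain times $t_k\to\infty$ with $\Phi(W(t_k))\to\infty$. As $\Phi(W)\le3W_4+C$, it follows that $x_4(t_k)\to0$, although $x_4^*=2$.

**Remark 5.2.** Write $S^c$ for the complement of $S$. Theorem 4.4 of [5] asserts global attractivity if $A_{SS^c}\ge0$, $A_{S^cS}\le0$, and both $\hat M_{SS}$ and $(M_0^-)_{S^cS^c}$ are M-matrices. The proof of its Claim 1 uses $-a_{ij}y_j\le|a_{ij}|y_j$, although $y_j$ may be negative. A variant of Example 5.1 disproves the statement. Keep $a_{ii}=0$ and $\gamma_i=1/200$, and take

$$M=\begin{pmatrix}1&0&2&0&-1&0\\18&1&0&7&0&0\\0&0&1&0&0&-1\\7&10&14&71&0&0\\0&0&0&10&1&0\\0&2&0&5&0&1\end{pmatrix},\qquad b=\begin{pmatrix}-81\\19\\-81\\192\\100\\100\end{pmatrix}.$$

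Eliminating the last two variables returns the data of Example 5.1. The principal minors reduce to those of the earlier matrix, with its $(1,4)$ entry, the off-diagonal part of its third row, both, or neither set to zero. The first change produces the new minors $71,1,71,3313$, and the second produces no new values. So $M$ is a P-matrix. We have $x^*=(0,5,0,2,80,80)$, and all the hypotheses above hold.

Every $\xi\in\mathcal E$ has $\xi_2\le19$ and $\xi_4<3$. Hence $(w_5+w_6)'\le-47$ a.e. where $w_5+w_6>0$. Where $w_5=w_6=0$, the earlier table applies. For large $\nu$, the argument of Example 5.1 therefore works with $\Phi-\nu(w_5+w_6)$, and again $\liminf x_4(t)=0$ for some admissible solution.

Example 5.1 shows that (H3) cannot simply be omitted, and Lemma 4.3 shows that it is necessary for robust attractivity. Outside the cases of Theorem 5.1, we have not determined whether ordinary global attractivity for all kernels already forces (H3).
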